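# A short proof that Prikry forcing can add $\kappa^+$ Cohen subsets of $\kappa$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from GCH and a measurable cardinal $\kappa$, Benhamou and Gitik constructed a model with a $\kappa$-complete ultrafilter on $\kappa$ whose Prikry forcing adds a generic for $\mathrm{Add}(\kappa,\kappa^+)$. We give a short proof of their theorem from the same hypotheses. The Cohen generic is a sum modulo $2$ of ground-model functions, taken along the Prikry sequence.

## 1. Introduction

We give a new proof of the following theorem.

**Theorem (Benhamou–Gitik [2]).** *Assume GCH and let $\kappa$ be measurable. There is a cofinality-preserving forcing extension $V^*$ satisfying GCH, and a $\kappa$-complete ultrafilter $W\in V^*$ on $\kappa$, such that forcing with $\mathrm{Prikry}(W)$ over $V^*$ adds a $V^*$-generic filter for $\mathrm{Add}(\kappa,\kappa^+)^{V^*}$.*

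### Previous work

The corresponding result for one Cohen subset is in [1, §7]. Benhamou, Gitik and Hayut [3] characterized the $\sigma$-distributive forcings of size $\kappa$ that are projections of a tree Prikry forcing. Their criterion is that the filter of dense open sets below each condition extends to a $\kappa$-complete ultrafilter. It does not apply to $\mathrm{Add}(\kappa,\kappa^+)$, which has no dense subset of size $\kappa$, and the Theorem answers a question from their paper.

Benhamou, Thei and Weltsch [5] and Benhamou and Goldberg [4] have since obtained projections onto larger forcings. They use strongly compact and supercompact Prikry forcing, which need stronger hypotheses and collapse $\kappa^+$.

The only earlier proof of the Theorem that I know is the one in [2]. It adds $\kappa^+$ Cohen functions at $\kappa$ and alters three generics over iterated ultrapowers to produce a "strong witness" to the failure of the Galvin property. It then uses this witness and canonical functions to glue together pieces of Cohen functions. Genericity is verified with a chain of elementary submodels and a density argument in the preparatory forcing that coordinates two consecutive Prikry points.

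### What is new

Our proof has two steps.

1. **Adding instead of gluing (Lemma 1).** Suppose we have functions $x_\nu:I\to2$, for $\nu<\kappa$, such that each dense set of Cohen conditions is met by $W$-almost every $x_\nu$. After a translation, the sum of the $x_\nu$ along the Prikry sequence is Cohen generic. This holds for an index set $I$ of any size.
2. **Indexing by subsets of $\kappa$ (Lemma 2).** For $I=\mathcal P(\kappa)^V$, such functions are given by $x_\nu(a)=h_\nu(a\cap\nu)$, where $h_\nu$ is the Cohen generic added at stage $\nu$ of a preparatory iteration.

None of the devices just listed from [2] is needed, and no result of [1]–[5] is used. Lemma 1 also shows that a strongly compact $\kappa$ carries an ultrafilter whose Prikry forcing adds $2^\kappa$ Cohen subsets, with no preparation (§5).

Several ideas are borrowed. From [2] we keep the use of an iteration of lottery sums [8] and of a lifted second ultrapower whose target contains a generic over the first ultrapower. The hypothesis of Lemma 1 is a variant of the criterion of [3], with total functions in place of conditions. It is also analogous to the failure of nowhere density for ultrafilters on $\omega$, which Błaszczyk and Shelah [6] related to adding Cohen reals. The maps $a\mapsto h(a\cap\nu)$ come from Hausdorff's classical construction of independent families.

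## 2. Conventions

Stronger conditions are smaller. A forcing is $\lambda$-closed if descending sequences of length less than $\lambda$ have lower bounds.

**Cohen forcing.** For regular $\kappa$, let $\mathbb C(\kappa,I)$ be the set of partial functions from $I$ to $2$ of size less than $\kappa$, ordered by reverse inclusion. It is $\kappa$-closed, and it is $\kappa^+$-c.c. if $\kappa^{<\kappa}=\kappa$. If $|I|=\lambda\ge\kappa$, it is isomorphic to $\mathrm{Add}(\kappa,\lambda)=\mathbb C(\kappa,\kappa\times\lambda)$.

A function $x:I\to2$ **meets** a set $D\subseteq\mathbb C(\kappa,I)$ if $p\subseteq x$ for some $p\in D$. If a function $F:I\to 2$ in an outer model meets every dense set of the ground model, then the ground-model conditions contained in $F$ form a generic filter.

**Prikry forcing.** Let $W$ be a nonprincipal $\kappa$-complete ultrafilter on $\kappa>\omega$, and let $\pi:\kappa\to\kappa$ represent $\kappa$ in its ultrapower. A condition in $\mathrm{Prikry}(W)$ is a pair $(s,A)$ such that:

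- $s=\langle\alpha_0,\dots,\alpha_{n-1}\rangle$ is a finite sequence in $\kappa$ with $\alpha_m<\pi(\alpha_{m+1})$ for $m<n-1$;
- $A\in W$, and if $n>0$ then $\alpha_{n-1}<\pi(\beta)$ for all $\beta\in A$.

A condition is extended by appending finitely many points of $A$ to $s$ and shrinking $A$. (In [2] the last requirement is stated only for $\beta=\min A$. Our conditions are dense in that version.)

Let $\langle c_n:n<\omega\rangle$ be the generic sequence. The condition $(s,A)$ forces that this sequence begins with $s$ and that all later terms lie in $A$. Since $\{\beta:\pi(\beta)>\nu\}\in W$ for every $\nu<\kappa$, we have:

> **(P)** If $(s,A)$ is a condition, $\nu\in A$ and $B\in W$, then $(s,A)$ has an extension $(s^\frown\nu,A')$ with $A'\subseteq B$.

In particular, by density, every $B\in W$ contains $c_n$ for all but finitely many $n$.

## 3. Summing along the Prikry sequence

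**Lemma 1.** *Let $W$ be a nonprincipal $\kappa$-complete ultrafilter on $\kappa>\omega$. Suppose that $I$ is a set and that $x_\nu:I\to2$, for $\nu<\kappa$, satisfy*

$$
\{\nu<\kappa: x_\nu\text{ meets }D\}\in W\quad\text{for every dense }D\subseteq\mathbb C(\kappa,I).\tag{$*$}
$$

*Then $\mathrm{Prikry}(W)$ adds a generic filter for the ground model's $\mathbb C(\kappa,I)$.*

*Proof.* All sums are pointwise and modulo $2$. For $t:I\to2$, the map $p\mapsto p+(t\restriction\operatorname{dom}p)$ is an automorphism of $\mathbb C(\kappa,I)$, so it preserves dense sets. Hence $(*)$ is invariant under translation: it also holds for $\langle t+x_\nu:\nu<\kappa\rangle$.

For $a\in I$, let $z(a)$ be the value that $x_\nu(a)$ takes for $W$-almost all $\nu$. Replacing each $x_\nu$ by $z+x_\nu$, we may assume that
$$
Z_a=\{\nu<\kappa:x_\nu(a)=0\}\in W\quad\text{for every }a\in I .
$$
In the Prikry extension, define $F:I\to2$ by
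$$
F(a)=\sum_{n<\omega}x_{c_n}(a).
$$
Each sum has only finitely many nonzero terms, since $c_n\in Z_a$ for all large $n$.

Let $D\subseteq\mathbb C(\kappa,I)$ be a dense set in the ground model, and let $(s,A)$ be a condition with $s=\langle\alpha_0,\dots,\alpha_{n-1}\rangle$. We find an extension forcing that $F$ meets $D$.

Put $t=\sum_{m<n}x_{\alpha_m}$. By translation invariance, $t+x_\nu$ meets $D$ for $W$-almost all $\nu$. So we can choose $\nu\in A$ and $p\in D$ with $p\subseteq t+x_\nu$. Since $|p|<\kappa$, the set $B=\bigcap_{a\in\operatorname{dom}p}Z_a$ is in $W$. By (P), take an extension $(s^\frown\nu,A')$ with $A'\subseteq B$.

This extension forces that $x_{c_m}$ vanishes on $\operatorname{dom}p$ for every $m>n$. Hence it forces
$$
F\restriction\operatorname{dom}p=(t+x_\nu)\restriction\operatorname{dom}p=p .
$$
By density, $F$ meets every dense set of the ground model. ∎

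## 4. Obtaining the ultrafilter

**Lemma 2.** *Assume GCH, let $\kappa$ be measurable, and put $I=\mathcal P(\kappa)^V$. There is a forcing extension, preserving cofinalities and GCH, in which some nonprincipal $\kappa$-complete ultrafilter $W$ on $\kappa$ and some functions $x_\nu:I\to 2$ satisfy $(*)$.*

Besides the basic properties of Easton iterations [7, §7] and of ultrapowers [9, Chapters 17 and 19], we use two textbook facts about transitive models of ZFC [7, §§8–9].

> **Closure.** Suppose $N$ is an inner model of $M$ that is closed under $\lambda$-sequences in $M$. If $\mathbb Q\in N$ is $\lambda^+$-c.c. in $M$ and $g$ is $\mathbb Q$-generic over $M$, then $N[g]$ is closed under $\lambda$-sequences in $M[g]$.

> **Lifting.** Suppose $e:M\to N$ is elementary, $g$ is $\mathbb Q$-generic over $M$, $g'$ is $e(\mathbb Q)$-generic over $N$, and $e[g]\subseteq g'$. Then $e$ extends to an elementary embedding $M[g]\to N[g']$ sending $g$ to $g'$.

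*Proof of Lemma 2.*

**Step 1: the model and the functions.** Let $\mathbb P$ be the Easton-support iteration of length $\kappa$ that is trivial except at inaccessible $\nu<\kappa$. At such a stage we force with the lottery sum of the trivial forcing and
$$
\mathbb C\bigl(\nu,\mathcal P(\nu)^V\bigr),\quad\text{as computed in }V^{\mathbb P_\nu}.
$$
That is, the generic chooses one of these two posets and forces with it. There is no forcing at $\kappa$. Conditions have bounded support, so as usual we regard $\mathbb P$ as a subset of $V_\kappa$. Since $\kappa$ is Mahlo, $\mathbb P$ is $\kappa$-c.c.

The usual Easton argument shows that $\mathbb P$ preserves cofinalities and GCH. Indeed, for regular $\delta$, the stages $\le\delta$ form a $\delta^+$-c.c. forcing with a dense subset of size at most $\delta^+$, and the rest is forced to be $\delta^+$-closed. So no regular cardinal above $\delta$ acquires cofinality $\delta$. Moreover, for a cardinal $\lambda$ of cofinality $\delta$, counting names gives at most $(\delta^+\cdot\lambda)^\delta=\lambda^+$ functions from $\delta$ to $\lambda$. Thus $\lambda^{\operatorname{cf}\lambda}=\lambda^+$ holds in the extension for all infinite $\lambda$, which implies GCH.

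Let $G$ be $\mathbb P$-generic over $V$. Call $\nu$ *active* if $G$ chooses the Cohen forcing at stage $\nu$, and in that case let $h_\nu:\mathcal P(\nu)^V\to2$ be the generic function added there. For active $\nu$, define
$$
x_\nu(a)=h_\nu(a\cap\nu)\qquad(a\in I).
$$
For all other $\nu$, let $x_\nu$ be constantly $0$.

**Step 2: the ultrafilter.** In $V$, let $i:V\to M$ be the ultrapower by a normal measure $U$ on $\kappa$, and put $\mu=i(\kappa)$. Let $k:M\to N$ be the ultrapower of $M$ by $i(U)$, and put $j=k\circ i$. Recall that:

- $i$ and $j$ have critical point $\kappa$, and $k$ has critical point $\mu$;
- $N$ is closed under $\mu$-sequences in $M$ and under $\kappa$-sequences in $V$;
- $M$ and $N$ have the same $V_{\mu+1}$;
- $j$ is the ultrapower embedding by $U\times U$, so $|j(\kappa^+)|\le(\kappa^+)^\kappa=\kappa^+$.

It follows that the first $\kappa$ stages of $j(\mathbb P)$ form $\mathbb P$ and the first $\mu$ stages form $i(\mathbb P)$. Both $\kappa$ and $\mu$ are inaccessible in $N$, so both are lottery stages of $j(\mathbb P)$.

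Working in $V[G]$, we build a filter $K\subseteq j(\mathbb P)$ that is generic over $N$ and makes $\mu$ active. Use $G$ for the first $\kappa$ stages, and choose the trivial forcing at stage $\kappa$. Let $\mathbb R\in N[G]$ be the rest of the iteration.

The forcing $\mathbb R$ is $\kappa^+$-closed in $N[G]$. By Closure, $N[G]$ is closed under $\kappa$-sequences in $V[G]$, so $\mathbb R$ is also $\kappa^+$-closed in $V[G]$. In $N[G]$ it has size $j(\kappa)$ and at most $j(\kappa^+)$ dense subsets. Hence $V[G]$ can list these dense sets in length $\kappa^+$. Meet them one at a time by a descending sequence, starting from the condition that chooses the Cohen forcing at stage $\mu$. This gives $K$.

Let $H=K\cap i(\mathbb P)$. It is generic over $N$, and hence over $M$, because the two models have the same subsets of $i(\mathbb P)$. The map $i$ fixes $\mathbb P\subseteq V_\kappa$ pointwise, $k$ fixes $i(\mathbb P)\subseteq V_\mu^M$ pointwise, and $G\subseteq H\subseteq K$. By Lifting, the embeddings extend, within $V[G]$, to
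$$
V[G]\xrightarrow{\ i\ }M[H]\xrightarrow{\ k\ }N[K],\qquad j=k\circ i,\qquad j(G)=K .
$$
Since $j$ has critical point $\kappa$ and $\kappa\le\mu<j(\kappa)$, the set
$$
W=\{X\in\mathcal P(\kappa)^{V[G]}:\mu\in j(X)\}
$$
is a nonprincipal $\kappa$-complete ultrafilter in $V[G]$.

**Step 3: verification of $(*)$.** Let $h$ be the function that $K$ adds at stage $\mu$. Its domain is $\mathcal P(\mu)^N=\mathcal P(\mu)^M=i(I)$, and it is generic over $N[H]$ for $\mathbb C(\mu,i(I))^{N[H]}$. Let $x^*$ be the $\mu$-th term of $j(\langle x_\nu:\nu<\kappa\rangle)$. By elementarity,
$$
x^*(b)=h(b\cap\mu)\qquad(b\in j(I)).
$$
Let $D\in V[G]$ be dense in $\mathbb C(\kappa,I)^{V[G]}$. By the definition of $W$, we must show that $x^*$ meets $j(D)$.

Since $i(\mathbb P)$ is $\mu$-c.c. in $M$, Closure shows that $N[H]$ is closed under $\mu$-sequences in $M[H]$. In particular, these two models compute the same poset $\mathbb C(\mu,i(I))$.

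In $V[G]$, choose a maximal antichain $E$ contained in $D$. Then $|E|\le\kappa$. So in $M[H]$, the set $i(E)$ is a maximal antichain of $\mathbb C(\mu,i(I))$ of size at most $\mu$, and therefore $i(E)\in N[H]$. By the genericity of $h$, there is $p\in i(E)\subseteq i(D)$ with $p\subseteq h$.

Now $k(p)\in j(D)$. Since $p$ has size less than $\mu=\operatorname{crit}(k)$ in $M[H]$,
$$
k(p)=\{(k(a),p(a)):a\in\operatorname{dom}p\}.
$$
Each $a\in\operatorname{dom}p$ is a subset of $\mu$, so $k(a)\cap\mu=a$. Therefore
$$
x^*(k(a))=h(k(a)\cap\mu)=h(a)=p(a).
$$
Thus $k(p)\subseteq x^*$, and $x^*$ meets $j(D)$. ∎

**Proof of the Theorem.** Let $V^*=V[G]$, $W$ and $I$ be as in Lemma 2. Then $V^*$ has the same cofinalities as $V$ and satisfies GCH. In $V^*$ we have $|I|=\kappa^+$, so $\mathbb C(\kappa,I)\cong\mathrm{Add}(\kappa,\kappa^+)$. Apply Lemma 1 with $V^*$ as the ground model. ∎

## 5. Two by-products

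This section is not needed for the Theorem.

**The Galvin property.** It is shown in [2] that an ultrafilter as in the Theorem must fail the Galvin property: it contains $\kappa^+$ sets such that no $\kappa$ of them have their intersection in the ultrafilter. In our proof this failure comes for free, with the sets $Z_a$ from the proof of Lemma 1 as witnesses. Indeed, if $J\subseteq I$ has size $\kappa$, then the conditions taking the value $1$ somewhere on $J$ form a dense set. So $(*)$ gives $\bigcap_{a\in J}Z_a\notin W$.

**Compact cardinals.** Under a stronger hypothesis on $\kappa$, neither the preparation nor GCH is needed.

**Corollary.** *Suppose $\kappa$ is inaccessible and every $\kappa$-complete filter on $\kappa$ extends to a $\kappa$-complete ultrafilter. (This holds if $\kappa$ is strongly compact.) Then there is a $\kappa$-complete ultrafilter $W$ on $\kappa$ such that $\mathrm{Prikry}(W)$ adds a $V$-generic filter for $\mathrm{Add}(\kappa,2^\kappa)$.*

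*Proof.* Let $I=\mathcal P(\kappa)$. Since $\kappa$ is inaccessible, we can list as $\langle x_\nu:\nu<\kappa\rangle$ all functions on $I$ of the form $a\mapsto h(a\cap\gamma)$, where $\gamma<\kappa$ and $h:\mathcal P(\gamma)\to2$. Every $p\in\mathbb C(\kappa,I)$ is contained in some $x_\nu$, because $a\mapsto a\cap\gamma$ is injective on $\operatorname{dom}p$ for large enough $\gamma<\kappa$.

For dense $D$, put $S_D=\{\nu:x_\nu\text{ meets }D\}$. Given fewer than $\kappa$ dense sets, $\kappa$-closure provides one condition extending a member of each, and some $x_\nu$ contains this condition. Hence the sets $S_D$ generate a proper $\kappa$-complete filter. Extend it to a $\kappa$-complete ultrafilter $W$, so that $(*)$ holds.

For each $\nu$, the set $D=\{p:p\not\subseteq x_\nu\}$ is dense and $\nu\notin S_D$. So $W$ is nonprincipal, and Lemma 1 applies. ∎
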